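# Two-loop flow of the Fermi velocity in graphene with retarded interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electrons of a graphene sheet, coupled to the electromagnetic field of the surrounding space, have a velocity $v$ which runs towards the speed of light $c$. The two-loop term of this flow is obtained in closed form for every $v/c$ and any number of fermion species. It was known only for $v/c\to0$ and to first order in $c-v$. The velocity is defined as that of a sheet between two ideal mirrors, so that the result is free of scheme ambiguities. The two-loop wavefunction renormalization is also calculated. As a check, the known results at both ends of the flow are recovered.

---

A neutral graphene sheet has no carriers with which to cut off the Coulomb force, and its coupling $\alpha=e^2/\hbar v$ is of order one. In their study of screening in fullerenes, González, Guinea and Vozmediano [1,2] described the sheet by Dirac fermions in a plane coupled to photons in three dimensions. They computed the velocity and wavefunction renormalizations at one loop for arbitrary $v/c$. The charge stays fixed, while $v$ grows at long distances towards a Lorentz invariant fixed point. The growth has been observed [3], and the model has been renormalized to all orders [4].

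Higher order coefficients have been computed at the two ends of the flow. For an instantaneous interaction the two-loop velocity was studied in [5–7], with conflicting results in [6] and [7], and the screened expansion was carried to second order in [8]. At $v=c$ the two-loop dimension of the fermion is known [9], and so is that of the stress tensor of the sheet [10], which governs the approach to the fixed point. The scarcity of results for the interpolating model is noted in [9]. To our knowledge its two-loop flow has not been obtained.

Here we calculate that flow for all $v/c$. Away from the end points the two-loop term changes under a redefinition of $v$, so the definition has to be physical. We place the sheet midway between two ideal mirrors, each at a distance $D$, and follow the velocity $v(D)$ at the Dirac point. Such geometries were treated at one loop, with a static interaction, in [11]. The integrals are done in position space, in the spirit of [12], where they reduce to single integrals of elementary functions.

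We take $N$ two-component fermions ($N=4$ in graphene) and multiply the Euclidean time by $v$. With $u=v/c$, $y=u^2$ and $g=\alpha/\pi$, the action and the Feynman gauge photon propagator in the plane are

$$
{\cal S}=\int d^3x\,\bar\Psi\,\sigma\cdot(\partial+ia)\Psi,\qquad
{\cal D}(k)=2\pi^2g\,\frac{M}{\rho}\tanh(\rho D), \tag{1}
$$

where the $\sigma_a$ are Pauli matrices, $M={\rm diag}(1,y,y)$ and $\rho^2=yk_0^2+k_1^2+k_2^2$. The photon momenta are cut off at $|k|=\Lambda\gg1/D$, which respects gauge invariance. Our result is

$$
\frac{d\ln v}{d\ln D}=g\,\gamma_1+g^2\Big(\gamma_2-\frac{\pi^2N}{8}\gamma_N\Big)+O(g^3), \tag{2}
$$

with $g$ and $u$ evaluated at $v(D)$. Let $u=\cos\varphi$, $\kappa=\sin\varphi$ and

$$
A=\frac{\varphi}{\kappa},\qquad B=\frac{A-u}{2\kappa^2},\qquad C=\frac{3B-A}{\kappa^2}. \tag{3}
$$

The known one-loop term and the vacuum polarization term are

$$
\gamma_1=\kappa^2[2B-(1-2y)C],\qquad
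\gamma_N=\frac{2+y}{3}+\frac{y^2}{\kappa^2}\Big[(1+2y)\frac{{\rm artanh}\,\kappa}{\kappa}-3\Big]. \tag{4}
$$

The diagrams with two photons give

$$
\begin{aligned}
12\kappa^2\gamma_2={}&(12-123y+216y^2-120y^3+96y^4)\,W\\
&-(12-103y+150y^2-84y^3-56y^4)\,S\\
&+(4-51y+66y^2-76y^3-24y^4)\,AC\\
&+(8-36y+24y^2-32y^3)\,AB-(16-114y+96y^2-160y^3)\,B^2 .
\end{aligned}\tag{5}
$$

In terms of the Clausen functions ${\rm Cl}_2(x)=\sum_{n\ge1}n^{-2}\sin nx$ and ${\rm Cl}_3(x)=\sum_{n\ge1}n^{-3}\cos nx$,

$$
\begin{aligned}
\kappa^2S&=A^2-AB+u\kappa^{-3}\,[2\varphi\ln(2u)-{\rm Cl}_2(\pi-2\varphi)],\\
\kappa^6W&=\varphi^2[2\ln(2\kappa)-1]+\varphi\,[{\rm Cl}_2(4\varphi)+{\rm Cl}_2(\pi-2\varphi)]+\tfrac14[{\rm Cl}_3(4\varphi)-{\rm Cl}_3(0)].
\end{aligned}\tag{6}
$$

To derive these formulas, let $s_a(k)=k_a/k^2$, $\hat s=\sigma\cdot s$ and $\int_k=\int d^3k/4\pi$. The indices $a,b$ run over $0,1,2$ and are summed only where indicated. A repeated spatial index $i$ is summed. Leaving aside the vacuum polarization and the cutoff factors, the inverse electron propagator is $i\Gamma$, with

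$$
\begin{aligned}
\Gamma(p)={}&\sigma\cdot p-g\sum_a\int_k\frac{M_a}{\rho(k)}\,\sigma_a\hat s(p+k)\sigma_a\\
&-g^2\sum_{ab}\int_k\int_q\frac{M_aM_b}{\rho(k)\rho(q)}\,\sigma_a\hat s(p+k)\sigma_b\hat s(p+k+q)
\big[\sigma_b\hat s(p+k)\sigma_a+\sigma_a\hat s(p+q)\sigma_b\big].
\end{aligned}\tag{7}
$$

The bracket contains the rainbow and the crossed diagram. At small $p$ we have $\Gamma=\sum_a(1+E_a)\sigma_ap_a$, and $v(D)=v(1+E_1)/(1+E_0)$, where $v$ is the bare velocity.

We start with the diagrams containing one photon line. Angular brackets denote averages over the unit sphere, with $n=k/|k|$ and $z=n_0$. There $\rho^2=1-\kappa^2z^2$, and

$$\langle1/\rho\rangle=A,\qquad\langle z^2/\rho\rangle=B,\qquad\langle z^4/\rho\rangle=(2B+C)/4 .$$

A propagator $2\pi^2g\,d(n)/|k|$ contributes to $E_a$, per unit of $\ln|k|$, the amount

$$
-g\,\big\langle[(2d-{\rm tr}\,d)(1-2nn)]_{aa}\big\rangle . \tag{8}
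$$

Its contribution to $E_1-E_0$ is $g\langle d_\theta+(3z^2-2)d_\phi\rangle$, where $d_\theta$ and $d_\phi$ are the diagonal elements in the polar and azimuthal directions. For $d=M/\rho$ they equal $\rho$ and $y/\rho$, so that

$$
\gamma_1=\langle j\rangle,\qquad j=\frac{1-2y-(1-4y)z^2}{\rho}. \tag{9}
$$

The fermion loop is $N|k|(1-nn)/16$. It changes $d$ by $-(\pi^2Ng/8)\,d(1-nn)d$. Hence $\gamma_N=\langle\rho^2+y^2(3z^2-2)/\rho^2\rangle$, which proves (4).

The two-photon diagrams have a subdivergence when one momentum, say $q$, is much larger than the other. Expand the hard loop in the soft momenta. The leading self-energy term is odd in $q$ and drops out. The next one equals the vertex correction, by the Ward identity. The hard photon thus replaces $\sigma_a$ by $(1+E_a)\sigma_a$ in (1), which amounts to a change of $v$ and a rescaling of $\Psi$.

Let $b(k)=gj/|k|^3$ be the one-loop integrand of $\ln v(D)$. Let a dot denote $v\,\partial/\partial v$ at fixed $e$, $c$, frequency and wave vector, acting also on the measure. By the preceding argument, the two-photon integrand of $\ln v(D)$ is $b(q)\dot b(k)$ in the region $|k|<|q|$, plus a remainder which is integrable in $\ln t$, with $t=|k|/|q|$. We call $g^2\Delta$ the coefficient of the overall logarithm of the remainder. It does not depend on the cutoff factors. Each term of the angular averaged integrand, $I(t)$, contributes to it the finite part

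$$\int_0^\infty\frac{dt}{t}\,[I(t)-I(0)\,\Theta(1-t)].$$

The products of one-loop terms which arise on expanding $\ln v(D)$ factorize exactly and add nothing to $\Delta$.

With the mirrors in place, the radial integral in the direction $n$ is $L+\ln\rho(n)$, where $L=\ln\Lambda D+{\rm const}$. The ordered double integral is $\frac12[L+\ln\rho(n)]^2+O(1)$, with $n$ the direction of the softer photon. Setting $\beta=g\gamma_1$ and $\ell=\langle j\ln\rho\rangle$, we find, up to an $L$ independent term of order $g^2$,

$$
\ln\frac{v(D)}{v}=\beta L+g\ell+\tfrac12\beta\dot\beta L^2+\beta\big[(g\ell)^{\textstyle\cdot}-g\langle z^2j\rangle\big]L+g^2\Big(\Delta-\frac{\pi^2N}{8}\gamma_N\Big)L .
$$

The square bracket is $\langle\dot b\ln\rho\rangle$. Its second term appears because, at fixed frequency, $\rho(k)$ is independent of $v$ while $(\ln|k|)^{\textstyle\cdot}=-z^2$. Differentiating with respect to $L$ and eliminating the bare velocity gives (2), with

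$$
\gamma_2=\Delta-\gamma_1\langle z^2j\rangle+\gamma_1\dot\ell-\ell\,\dot\gamma_1 . \tag{10}
$$

A single mirror, with the factor $1-e^{-2\rho D}$, only shifts the constant in $L$ and leads to the same flow.

We now turn to $\Delta$. Each term in the derivative of (7) at $p=0$ has the form $F_1(k)F_2(q)H(k+q)$, with homogeneous factors. Define $F^\sim(x)=\int_ke^{ikx}F(k)$. Then $H=s_b$ is the transform of $\check H=-ix_b/|x|^3$, and $H=\partial_as_b$ is that of $\check H=x_ax_b/|x|^3$. If the integral over $k$ converges, at least as a principal value, it is the transform of $F_1^\sim\check H$. This product has the same degree as $F_2$. The transform multiplies each spherical harmonic by a number fixed by its order and by that degree, so it can be moved onto $F_2$. The coefficient of the logarithm is therefore

$$
\langle F_1^\sim F_2^\sim\check H\rangle_{|x|=1}. \tag{11}
$$

Convergence fails only for the isotropic part of an $F_1$ of degree $-3$, and for the dipole part of an $F_1$ of degree $-4$. We remove these parts and treat them directly. The average of $s_b(q+k)$ over $n$ is $s_b(q)h(t)$, where $h=\langle q\cdot(q+k)/(q+k)^2\rangle$. Since $h(0)=1$ and $h(t)+h(1/t)=1$, the finite part of $h$ vanishes. At $|q|=1$ the finite parts we need are

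$$
s_b(q+k)\to0,\qquad \partial_as_b(q+k)\to q_aq_b,\qquad \frac{3n_a}{|k|}s_b(q+k)\to\frac{\delta_{ab}+q_aq_b}{3}. \tag{12}
$$

The second follows by differentiating $s_b(q)h(t)$. By Gauss's theorem, the third average is that of $\partial_as_b$ over a ball of radius $|k|$, which adds $\frac13\partial_as_b(q)$ to the second.

The transforms can all be built from one function. On the sphere $|x|=1$ put $\zeta=x_0$, $r^2=1-\zeta^2$ and

$$
\tau=\frac1\kappa\arctan\frac{\kappa\zeta}{u},\qquad
\eta=\frac{\tau-A\zeta}{\kappa^2},\qquad
\psi=\tau-\frac{\eta}{r^2},\qquad Z=A-\zeta\tau . \tag{13}
$$

A prime denotes $d/d\zeta$. Let $\chi$ and $\xi$ have zero mean, with $\chi'=\tau$ and $\xi'=-\eta/r^2$, and set $U=\chi-y\xi$, $V=\xi-\chi$. Rescaling $k_0$ gives

$$(1/\rho)^\sim=\frac{u}{y+\kappa^2\zeta^2}=\tau',\qquad(1/\rho^3)^\sim=-\frac{\ln(y+\kappa^2\zeta^2)}{2u}+{\rm const}.$$

The function $\Phi=(1/\rho k^2)^\sim$ solves $-\nabla^2\Phi=\tau'/x^2$, so $\Phi=-A\ln|x|+\kappa^2\xi+{\rm const}$. Its gradient gives

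$$
(s_a/\rho)^\sim=if_a,\qquad f_0=\tau,\qquad f_i=x_iZ/r^2 . \tag{14}
$$

Next let $P_{ab}$ be $(\partial_as_b/\rho)^\sim$ with its mean removed. We claim that

$$
P_{00}=U,\qquad P_{0i}=x_i\psi,\qquad
P_{ij}=\tfrac12V\delta_{ij}+(A-B-\zeta\psi)\Big(\frac{x_ix_j}{r^2}-\frac{\delta_{ij}}2\Big). \tag{15}
$$

The operator ${\cal L}_i=yk_0\partial_i-k_i\partial_0$ annihilates $\rho$, and acts in position space as $x_0\partial_i-yx_i\partial_0$. The identity ${\cal L}_ik^{-2}=-\kappa^2\partial_0s_i$ then gives $P_{0i}$. The values $P_{ii}=V$ and $P_{00}=U$ follow from $\sum_a\partial_as_a=k^{-2}$ and

$$\frac{\partial_is_i}{\rho}=\frac1{\kappa^2}\Big(\frac1{\rho k^2}-\frac y{\rho^3}\Big)-\partial_0\frac{s_0}{\rho}.$$

For the remaining part write $(k_b/\rho k^4)^\sim=i\Omega_b$, so that $(\partial_as_b/\rho)^\sim=\delta_{ab}\Phi-2\partial_a\Omega_b$. By axial symmetry $\Omega_i=x_i\Omega$, and $\partial_0\Omega=-\psi/2$. The logarithmic term of $\Omega$ is $-\frac12(A-B)\ln|x|$, so Euler's relation gives $x_i\partial_i\Omega=\frac12(\zeta\psi-A+B)$. This completes (15).

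The same relations give $\Omega=\frac14(2U+V-\zeta\psi)$ up to a constant, and $\Omega_0=\frac12(\zeta V-r^2\psi)$ up to a multiple of $\zeta$. These determine the last transforms, $iQ^a_b=(\partial_b\partial_as_a/\rho)^\sim$, through $\sum_a\partial_b\partial_as_a=-2k_b/k^4$ and

$$\kappa^2\partial_i\partial_0s_0=2{\cal L}_i\frac{k_0}{k^4}+2y\frac{k_i}{k^4},\qquad
\kappa^2\partial_0^2s_0=2(1+y)\frac{k_0}{k^4}-2{\cal L}_i\frac{k_i}{k^4}.$$

With $\Sigma$ marking the sum over $a$, and up to dipole terms,

$$
\begin{aligned}
Q^\Sigma_0&=r^2\psi-\zeta V, & \kappa^2Q^0_0&=\zeta(yV-2U)-(1+2y)r^2\psi,\\
Q^\Sigma_i&=\tfrac12x_i(\zeta\psi-2U-V), & \kappa^2Q^0_i&=\tfrac12x_i[y(2U-V)-(2+y)\zeta\psi].
\end{aligned}\tag{16}
$$

All the averages (11) reduce to the two integrals

$$
S=\langle\tau\eta\rangle,\qquad W=\langle\eta^2/r^2\rangle . \tag{17}
$$

Let $m=A-2B$. The equation $(y+\kappa^2\zeta^2)\tau'=u$ and the definitions (13) imply

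$$
\zeta^2\tau'=m-y\eta',\quad r^2\tau'=2B+\eta',\quad (r^2\psi)'=2B-2\zeta\tau,\quad \zeta Z=r^2\psi+y\eta . \tag{18}
$$

Both $\eta$ and $r^2\psi$ vanish at $\zeta=\pm1$, so we may integrate by parts freely. This gives $\langle\zeta\tau\rangle=B$, $\langle\zeta\eta\rangle=C/3$ and $\langle\zeta r^2\tau\rangle=(2B+C)/6$. With $G=\langle r^2\psi\tau\rangle$ and $K=\langle\psi\eta\rangle=S-W$, we also get

$$
\begin{gathered}
\langle U\zeta\tau\rangle=\tfrac12(G+yK),\qquad\langle V\zeta\tau\rangle=-\tfrac12(G+K),\qquad\langle r^2\tau^2\rangle=G+S,\\
\langle\zeta\tau Z\rangle=AB-\langle\zeta^2\tau^2\rangle=A(A-B)-\langle Z^2\rangle=G+yS,\\
\langle\zeta\psi Z\rangle=G-\kappa^2K,\qquad\langle\zeta^2Z^2/r^2\rangle=G+y^2S-\kappa^4K .
\end{gathered}\tag{19}
$$

Let $J=\langle\zeta r^2\psi\tau'\rangle$. The vanishing of $\langle(\zeta r^2\psi\tau)'\rangle$ gives $G+J=2\langle\zeta^2\tau^2\rangle-2B^2$. Integrating $J=\langle\zeta r^2\tau\tau'\rangle-\langle\zeta\eta(A+\kappa^2\eta')\rangle$ by parts gives $J=\langle\zeta^2\tau^2\rangle-\frac12(G+AC)$. Hence

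$$
J=2B^2-AC,\qquad 3G=2AB+AC-4B^2-2yS . \tag{20}
$$

The spin factor of the crossed diagram, for three vectors $l,w,f$, is

$$T_e(l,w,f)=\tfrac12\sum_{ab}M_aM_b\,{\rm tr}\,[\sigma_e\sigma_a(\sigma\cdot l)\sigma_b(\sigma\cdot w)\sigma_a(\sigma\cdot f)\sigma_b].$$

Anticommuting the Pauli matrices, and writing spatial parts in boldface,

$$
\begin{aligned}
T_0={}&(1-4y)l_0w_0f_0-(1-2y)(l_0\,{\bf w\cdot f}+f_0\,{\bf l\cdot w})-(1+4y^2)w_0\,{\bf l\cdot f},\\
T_i={}&l_i\,{\bf w\cdot f}+f_i\,{\bf l\cdot w}-(1+4y)w_i\,{\bf l\cdot f}-(1-2y)w_0(l_if_0+f_il_0)-(1+4y^2)w_il_0f_0 .
\end{aligned}
$$

The derivative with respect to $p_e$ acts on the middle line or on one of the two outer lines, which contribute equally. The isotropic parts give nothing, by (12). The finite part of this diagram in $E_e$ is thus $-g^2X_e$, with

$$X_e=\langle2T_e(P_{\cdot e},x,f)-x_eT_e(f,x,f)\rangle .$$

Inserting (14) and (15), and using $X_1=\frac12(X_1+X_2)$,

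$$
\begin{aligned}
X_0={}&\big\langle(4-12y)U\zeta\tau+(2-4y)(\zeta\tau Z-r^2\psi\tau)-(1-4y)\zeta^2\tau^2+(1+4y^2)(\zeta^2Z^2/r^2-2\zeta\psi Z)\big\rangle,\\
X_1={}&\big\langle(1-2y)\zeta\tau(Z-2V)-(1-4y)(\zeta\psi Z+\tfrac12Z^2)+(1+4y^2)r^2\tau(\tfrac12\tau-\psi)\big\rangle-2y(A-B)^2 .
\end{aligned}
$$

By (19), these are

$$
\begin{aligned}
X_0={}&(2-10y-4y^2)G+(1+2y-3y^2-4y^4)K+(3y-7y^2+4y^4)S-(1-4y)AB,\\
X_1={}&(1-2y-2y^2)G+(2-7y+4y^2)K+\tfrac12(1+3y-4y^2)S\\
&-2y(A-B)^2-\tfrac12(1-4y)A(A-B).
\end{aligned}\tag{21}
$$

In the rainbow diagram we use $\sum_bM_b\sigma_b\sigma_a\sigma_b=\mu_a\sigma_a$, with $\mu_0=1-2y$ and $\mu_i=-1$, and $\hat s\sigma_b\hat s=-\partial_b\hat s$. Its finite part in $E_a$ is $g^2\mu_a\sum_b\mu_bR^a_b$, where $R^a_b$ comes from the integrand

$$\frac{\partial_bs_a(k)\,\partial_as_b(k+q)+\partial_b\partial_as_a(k)\,s_b(k+q)}{\rho(k)\rho(q)} .$$

The rules (11) and (12) give

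$$
\begin{aligned}
R^a_b={}&\Big[\langle P_{ab}x_ax_b\tau'\rangle+\delta_{ab}\Big\langle\frac{1-2n_a^2}{\rho}\Big\rangle\Big\langle\frac{n_a^2}{\rho}\Big\rangle\Big]
+\Big[\big\langle x_bQ^a_b\,(\tau'-3\langle x_b^2\tau'\rangle)\big\rangle\Big]\\
&+\frac13\Big\langle\frac{n_b\,\partial_b\partial_as_a}{\rho}\Big\rangle\Big\langle\frac{1+n_b^2}{\rho}\Big\rangle .
\end{aligned}
$$

The subtraction in the second bracket removes the dipole part of $Q^a_b$. The weights there are total derivatives, $\zeta^2(\tau'-3m)=(m\zeta r^2-y\eta)'$ and $r^2(\tau'-3B)=(\eta-B\zeta r^2)'$, so one integration by parts eliminates $\chi$ and $\xi$. Keeping the three groups in order, and writing $\perp$ for the sum over $b=1,2$,

$$
\begin{aligned}
R^\Sigma_0={}&[y^2W+yS+J+mB]+[y(W+S)+J-\tfrac43mB]-\tfrac23B(A+B),\\
R^\Sigma_\perp={}&[\tfrac12(W+S+J)+2B(A-B)]+[(y-\tfrac12)W+\tfrac12(S+J)-\tfrac13B(A-B)]\\
&-\tfrac13(A-B)(3A-B),\\
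R^0_0={}&[y^2W+yS+mB]+\big[\kappa^{-2}\{\tfrac13(5+7y)mB-3y^2W-y(2+y)S-(1+2y)J\}-\tfrac16mC\big]\\
&+\tfrac23(C-B)(A+B),\\
R^0_\perp={}&[J]+\big[\kappa^{-2}\{(1+\tfrac12y)AC-B^2-y(y+\tfrac12)W-\tfrac32yS\}-\tfrac16(3+2y)BC\big]\\
&-\tfrac13yC(3A-B).
\end{aligned}
$$

Only the combinations $R^a=R^a_\perp-(1-2y)R^a_0$ enter. With (20) and $\kappa^2C=3B-A$ they become

$$
\begin{aligned}
R^\Sigma={}&y^2(1+2y)W+(1-2y+4y^2)S+(2-5y)AC+(1-2y)(AB-4B^2),\\
2\kappa^2R^0={}&-y(1-2y+6y^2+4y^3)W-y(1+8y^2)S\\
&+(8y^2+4y-3)(AC-3B^2)+(8y^2-1)AB .
\end{aligned}\tag{22}
$$

The two diagrams add up to $\Delta=X_0-X_1+\frac12R^\Sigma+\frac12(1-4y)R^0$, that is,

$$
\begin{aligned}
12\kappa^2\Delta={}&(12-123y+216y^2-120y^3+96y^4)W-(12-115y+150y^2-48y^3-80y^4)S\\
&+(1-18y+24y^2-88y^3)AC+(11-54y+60y^2-80y^3)AB\\
&-(13-96y+96y^2-256y^3)B^2 .
\end{aligned}\tag{23}
$$

To evaluate (17), substitute $\zeta=\tan\vartheta/\tan\varphi$, so that $\tau=\vartheta/\kappa$, and note that $\kappa^4W+A^2=\langle(\tau-A)^2/(1-\zeta)\rangle$. With

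$$Y=\int_0^\varphi\vartheta\tan\vartheta\,d\vartheta=\tfrac12{\rm Cl}_2(\pi-2\varphi)-\varphi\ln(2u),$$

one finds

$$
\kappa^2S=A^2-AB-\frac{2uY}{\kappa^3},\qquad
\kappa^6W=2\varphi Y-\varphi^2+\frac12\int_0^{2\varphi}x^2\cot x\,dx . \tag{24}
$$

A primitive of $x^2\cot x$ is $x^2\ln(2\sin x)+x\,{\rm Cl}_2(2x)+\frac12{\rm Cl}_3(2x)$, and (6) follows.

The other terms of (10) are one-loop integrals. The substitution $\kappa z=\sin\vartheta$ gives

$$\ell=\gamma_1\ln u+\frac{1-2y+4y^2}{2\kappa^3}\,Y+\tfrac12(1-4y)B,\qquad\langle z^2j\rangle=\tfrac12B-\tfrac14(1-4y)C .$$

The derivatives are $\dot Y=-\varphi$, $\dot A=-m$, $\dot B=C-B$ and $\dot\gamma_1=y[(5-2y)C-6B]$. In $\gamma_1\dot\ell-\ell\dot\gamma_1$ the terms in $\ln u$ cancel, and $Y$ has the coefficient $2uy(1+2y)/\kappa^3$. Eliminating $Y$ by (24),

$$
\gamma_2-\Delta=y(1+2y)(A^2-AB-\kappa^2S)+\frac{\gamma_1}{\kappa^2}\big[\tfrac14(1-4y)(9B-A)-2\kappa^4B\big]-\tfrac12(1-4y)B\dot\gamma_1 . \tag{25}
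$$

The sum of (23) and (25) is (5). This completes the derivation of (2).

The same integrals give the wavefunction renormalization in the Feynman gauge. It is not an observable, and we quote it for a sharp cutoff $\lambda<|k|<\Lambda$ without mirrors. By (8), (21) and (22), the coefficient of the first power of $\ln(\Lambda/\lambda)$ in $\ln(1+E_0)$ is

$$
\begin{aligned}
\gamma_\Psi={}&-g(1-2y)m-g^2[X_0+(1-2y)R^0]\\
&+\frac{\pi^2Ng^2}{8}\Big\langle\frac{(1-z^2)(1+2z^2-4\kappa^2z^2)-y^2(1+z^2)(1-2z^2)}{\rho^2}\Big\rangle .
\end{aligned}\tag{26}
$$

No earlier two-loop result has been used, so the end points provide independent tests. At $u=0$ we have $A=\pi/2$, $B=C=\pi/4$, $S=\pi^2/8$ and $W=\pi^2(2\ln2-1)/4$. On expanding (3) and (6), the terms in $u\ln u$ and $u$ cancel in (5), and

$$
\frac{d\ln v}{d\ln D}=\frac\alpha4+\Big(\frac{\ln2}{2}-\frac13-\frac N{12}\Big)\alpha^2
+u^2\Big[-\frac\alpha8+\Big(\frac{191}{96}-\frac{25}{8}\ln2-\frac N{24}\Big)\alpha^2\Big]+O(u^3\ln u). \tag{27}
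$$

For $N=4$ the first two terms vanish together at $\alpha\approx0.78$. They agree with Barnes, Hwang, Throckmorton and Das Sarma [7], and support their result over that of [6]. The bracket is the leading effect of retardation.

Near $u=1$ the required series are

$$
\begin{gathered}
A\simeq1+\tfrac16\kappa^2+\tfrac3{40}\kappa^4,\qquad B\simeq\tfrac13+\tfrac1{10}\kappa^2+\tfrac3{56}\kappa^4,\qquad C\simeq\tfrac2{15}+\tfrac3{35}\kappa^2+\tfrac5{84}\kappa^4,\\
S\simeq\tfrac2{45}+\tfrac2{45}\kappa^2+\tfrac{188}{4725}\kappa^4,\qquad W\simeq\tfrac2{135}+\tfrac2{105}\kappa^2+\tfrac{464}{23625}\kappa^4 .
\end{gathered}
$$

The first two orders cancel on the right hand side of (5), as Lorentz invariance at $v=c$ requires. We are left with $\gamma_1\simeq4\kappa^2/5$, $\gamma_N\simeq8\kappa^2/5$ and $\gamma_2\simeq-16\kappa^2/375$. Thus $\gamma_2$, which is positive at $u=0$, changes sign along the flow. The fixed point is approached as $c-v\propto D^{-\omega}$, with

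$$
\omega=\frac{8\alpha}{5\pi}-\frac{150\pi^2N+32}{375\pi^2}\,\alpha^2 . \tag{28}
$$

For $N=1$ this is the anomalous dimension of the boundary stress tensor found by Di Pietro, Gaiotto, Lauria and Wu [10], once the photon propagators are normalized alike. At the same point $X_0=-5/27$ and $R^0=-1/27$, so (26) gives $\gamma_\Psi=g/3+(4/27+\pi^2N/12)g^2$. This is the result of Teber and Kotikov [9], whose sign convention is the opposite one.

Finally, we integrate the flow. Since $0<\langle z^4/\rho\rangle<B$, we have $|C|<2B$, and (4) shows that $\gamma_1>0$ for $u<1$. The ratios $\gamma_2/\gamma_1$ and $\gamma_N/\gamma_1$ are continuous and have finite limits at both ends, so they are bounded. As $\alpha$ decreases when $v$ grows, a two-loop trajectory which starts at small enough $\alpha$ rises monotonically to $c$, whatever the initial $v/c<1$. The distances at which it passes through $u_1$ and $u_2$ are related by

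$$
\ln\frac{D_2}{D_1}=\frac{\pi\hbar c}{e^2}\int_{u_1}^{u_2}\frac{du}{\gamma_1}
+\int_{u_1}^{u_2}\frac{du}{u}\,\frac{\pi^2N\gamma_N/8-\gamma_2}{\gamma_1^2}+O\Big(\frac{e^2}{\hbar c}\Big). \tag{29}
$$

The second integral does not contain the charge. The one-loop theory therefore misses a finite factor in $D_2/D_1$ even at arbitrarily weak coupling, and (4) and (5) determine that factor exactly.

In summary, we have extended the velocity and wavefunction renormalizations of [1] to two loops, keeping their full dependence on $v/c$. The flow of the velocity is given in closed form for a physically defined quantity, and contains the earlier two-loop results as limits. It is a weak coupling result for ideal mirrors. It does not settle the behavior of suspended graphene at $\alpha\approx2$, and at the measured $v/c\approx1/300$ the retardation terms in (27) are very small.

As a field theory, the model now describes the emergence of Lorentz invariance at next to leading order along the entire crossover, from the instantaneous Coulomb regime to the relativistic fixed point. The presence of two different light cones leads to only two nonelementary integrals at this order.

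**References**

[1] J. González, F. Guinea and M. A. H. Vozmediano, *Electrostatic screening in fullerene molecules*, Mod. Phys. Lett. B **7**, 1593 (1993).

[2] J. González, F. Guinea and M. A. H. Vozmediano, Nucl. Phys. B **424**, 595 (1994).

[3] D. C. Elias et al., Nature Phys. **7**, 701 (2011).

[4] A. Giuliani, V. Mastropietro and M. Porta, Ann. Henri Poincaré **11**, 1409 (2010), arXiv:1001.5347.

[5] E. G. Mishchenko, Phys. Rev. Lett. **98**, 216801 (2007).

[6] O. Vafek and M. J. Case, Phys. Rev. B **77**, 033410 (2008).

[7] E. Barnes, E. H. Hwang, R. E. Throckmorton and S. Das Sarma, Phys. Rev. B **89**, 235431 (2014), arXiv:1401.7011.

[8] J. Hofmann, E. Barnes and S. Das Sarma, Phys. Rev. Lett. **113**, 105502 (2014), arXiv:1405.7036.

[9] S. Teber and A. V. Kotikov, Phys. Rev. D **97**, 074004 (2018), arXiv:1801.10385; see also A. V. Kotikov and S. Teber, Phys. Rev. D **89**, 065038 (2014).

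[10] L. Di Pietro, D. Gaiotto, E. Lauria and J. Wu, JHEP **05** (2019) 091, arXiv:1902.09567.

[11] J. D. L. Silva et al., *Inhibition of the Fermi velocity renormalization in a graphene sheet by the presence of a conducting plate*, Nucl. Phys. B **920**, 221 (2017); W. P. Pires et al., *Cavity effects on the Fermi velocity renormalization in a graphene sheet*, Nucl. Phys. B **932**, 529 (2018).

[12] K. G. Chetyrkin, A. L. Kataev and F. V. Tkachov, Nucl. Phys. B **174**, 345 (1980).
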